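\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}
\newcommand{\gen}{\operatorname{gen}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\df}[1]{\langle #1\rangle}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}

\begin{document}
\title[Regular diagonal quadratic forms]{A short proof of the classification of regular diagonal quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M. Kim classified the minimal regular diagonal quadratic forms in four or more variables.
We give a proof which can be checked by hand and which does not assume the unpublished classification of the quaternary ones.
\end{abstract}
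\maketitle

\section{Introduction}

Let $a_1\le a_2\le\dots\le a_k$ be positive integers without a common factor. The quadratic form
$$
f=a_1x_1^2+a_2x_2^2+\dots+a_kx_k^2
$$
is {\it regular} if, for every positive integer $n$, the equation $f=n$ has an integer solution as soon as it has a solution modulo every positive integer. A regular $f$ is {\it minimal} if deleting any one of its terms makes its set of values smaller.

The notion of regularity is due to Dickson \cite{D1}. The 102 regular diagonal ternary forms were determined by Jones and Pall \cite{JP}. In four variables there are infinitely many regular forms, by Earnest \cite{E}, and the diagonal ones were listed in an unpublished manuscript of B.M. Kim \cite{BMK}. M. Kim \cite[Theorem 4.3]{K} corrected this list and determined all minimal regular diagonal forms with $k\ge4$. He enumerates 103 candidates for $(a_1,a_2,a_3)$, sorts them into six batches, and works out one case from each batch. For the regularity of almost all of the quaternary forms he refers to \cite{BMK}.

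In this article we prove Kim's theorem (Theorem \ref{thmmin}), including the quaternary case. Two things make the proof short. First, we treat all ranks together by means of $g=\gcd(a_4,\dots,a_k)$. For the triples $(a_1,a_2,a_3)$ which occur, the locally represented integers are the values of the first three terms modulo $g$. Regularity then becomes, with one exception, an inequality $a_4\le t_g$, and a single lemma proves this for all the infinite families. Second, we obtain the triples by induction along Watson's transformations, with no preliminary enumeration. The coefficients prime to $p$ are determined by the least represented integers in their residue classes, so a transformation at $p$ can be undone in very few ways.

Several ingredients are old. The transformations are Watson's \cite{W}, in the diagonal form of \cite[Lemma 2.4]{K}. In Lemma \ref{lemtypes}, the use of $1,3,5$ and the argument for the prime 7 follow \cite[Lemma 2.6]{K}. Bounding a coefficient by the first missing integer, and subtracting $a_4$ or $4a_4$ to reach a value of a ternary form, go back to Ramanujan \cite{R} and are also used in \cite{K}. Ternary subforms which account for all values of a regular form that they represent rationally were considered by Chan, Earnest and Oh \cite{CEO} (see also \cite{KO}). Passing between two classes of a genus by a rational substitution, as we do once in Lemma \ref{lemdagger}, is a standard device (see \cite{JP}).

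We use the language of lattices, as in \cite{OM}. The $\z$-lattice of $f$ is written $L=\df{a_1,\dots,a_k}$, and $\df{a_1,a_2,a_3}$ is its {\it ternary section}. All lattices are positive-definite and diagonal, with a fixed diagonalization, and $mB$ denotes $B$ with every coefficient multiplied by $m$. We write $dL$ for the discriminant, $Q(L)$ for the set of values, and $Q(\gen(L))$ for the set of nonnegative integers represented by $L_p=L\otimes\z_p$ for all primes $p$. We call $L$ {\it $p$-universal} if $Q(L_p)=\z_p$. For a lattice $T$ and a positive integer $g$, put
$$
V(T,g)=\{n\ge0 : n\equiv n'\Mod g \text{ for some } n'\in Q(T)\}.
$$

Apart from the basic theory in \cite{OM}, we quote only the following facts on ternary lattices.
\begin{enumerate}[(F1)]
\item The lattices in Table \ref{tablemain} not marked with $\dag$ are regular (\cite{JP}; see also \cite[pp.~112--113]{D2}). In particular, the positive integers missed by the following lattices are exactly those shown:
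$$
\begin{array}{ll@{\qquad}ll}
\df{1,1,1},\df{1,2,2}&4^i(8j+7)&\df{1,1,3}&9^i(9j+6)\\
\df{1,1,2},\df{1,2,4}&4^i(16j+14)&\df{1,1,6}&9^i(9j+3)\\
\df{1,1,5}&4^i(8j+3)&\df{1,2,5}&25^i(25j\pm10)\\
\df{1,2,3}&4^i(16j+10)&\df{1,3,4}&9^i(9j+6),\ 4j+2\\
\df{1,2,6}&4^i(8j+5)&&
\end{array}
$$
\item $\df{1,2,10}$ misses exactly the integers $8j+7$ and $25^i(25j\pm5)$ (same references).
\item The genus of $\df{1,2,7}$ has two classes, the other being $\df{1,1,14}$ (see the reduced forms of determinant 14 in \cite{J}).
\end{enumerate}
The completeness of the list of Jones and Pall is not needed.

\section{Descents and local structures of regular diagonal $\z$-lattices}

Let $q$ be a prime and let $L=A\perp mB$, where $A\ne0$ has coefficients prime to $q$. Assume that either $m=q$ and $A$ is anisotropic modulo $q$, or that $q=2$, $m=4$ and $A$ has at most three coefficients, all congruent modulo 4. We call
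$$
L'=(q^2/m)A\perp B
$$
a {\it descent of $L$ at $q$}. If a value of $L$ is divisible by $m$, then all the variables of $A$ are divisible by $q$. Hence
$$
Q(L')=\{n: mn\in Q(L)\}.
$$
Since $mL'$ is a sublattice of $L$, it follows that $L'$ is regular if $L$ is. At a prime $r\ne q$, the lattice $L'_r$ is $L_r$ scaled by the unit $1/m$.

\begin{lem}\label{lemdescent}
Let $L$ be primitive of rank $k\ge4$. Finitely many descents at $q$, each followed by the removal of any common factor, lead to a lattice which is $q$-universal if $q$ is odd, and which represents all units over $\z_2$ if $q=2$.
\end{lem}

\begin{proof}
Let $q$ be odd and write $L=A\perp qB$ with the coefficients of $A$ prime to $q$. If $L$ is not $q$-universal, then $A$ is anisotropic modulo $q$. Moreover, either $A$ has rank 1, or $A$ has rank 2 and $B$ has at most one coefficient prime to $q$. In the first case the descent lowers the discriminant. In the second it does not raise it, and the result is imprimitive or belongs to the first case.

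Every descent at 2 lowers the discriminant. If none is possible, then $L$ has at least two odd coefficients. In addition it has two odd coefficients incongruent modulo 4, or a coefficient $\equiv2\Mod4$, or four odd coefficients. Thus each odd class modulo 4 is represented without using some odd coefficient $w$, and adding $4w$ gives the remaining odd classes modulo 8.
\end{proof}

\begin{lem}\label{lemtypes}
Let $L$ be primitive and regular of rank $\ge4$, and let $p$ be an odd prime for which $L$ is not $p$-universal. Then $p\in\{3,5\}$ and $L$ is of one of the following types, where $p\nmid uvw$:
\begin{enumerate}[\rm(I)]
\item $\df w\perp pB$, where $B$ has at least two coefficients prime to $p$;
\item $\df{u,v,pw}\perp p^2K$, where $u\le v$ and $\df{u,v}$ is anisotropic modulo $p$;
\item $\df{u,3w}\perp9K$, where $p=3$ and $K$ has a coefficient prime to $3$.
\end{enumerate}
\end{lem}

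\begin{proof}
The statement is unaffected by descents at other primes. By Lemma \ref{lemdescent}, we may therefore assume that $L$ is $q$-universal for all odd $q\ne p$, and that $L$ represents every odd positive integer in $Q(L_p)$. Write $L=A\perp pB$ as in the previous proof.

Suppose that $p\ge7$. If $A$ has rank 2, then it represents 1, 3 and 5, which no diagonal binary lattice does. So $A=\df u$. Take the odd integer $n$ with $0<n<2p$ and $n\equiv u\left(\frac{p-1}2\right)^2\Mod p$. In a representation of $n$ the first variable is $\equiv\pm\frac{p-1}2\Mod p$, so $u(p-1)^2<8p$. Thus $p=7$ and $u=1$. Since 11 and 15 are represented, $L$ contains $\df{1,7,7}$ or $\df{1,7,14}$, and so represents $18=2\cdot3^2$. Then 2 is represented locally but not globally, a contradiction.

Let $p=5$. We must show that at least three coefficients are not divisible by 25. Otherwise some diagonal binary lattice represents $1,11,21$ or $3,7,17$. Now $\df{1,v}$ represents 11 only for $v=2,7,10,11$, and then it misses 21. The lattice $\df{1,2}$ misses 7, and $\df{3,v}$ represents 7 only for $v=1,4,7$, when it misses 17.

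Let $p=3$, and suppose first that $L=A\perp9K$. If $A$ has rank 2, then it represents 1 and 5, so it is $\df{1,1}$ or $\df{1,4}$, and 7 is missed. If $A$ has rank 1, then $L$ has to represent 1 and 7, or 5 and 11, and it cannot.

It remains to exclude $L=\df{u,3w}\perp27K$. If $u\equiv2\Mod3$, then 5 and 11 force $\df{u,3w}$ to be $\df{2,3}$ or $\df{5,6}$, and 17 is missed. If $u\equiv1\Mod3$, then 1, 7 and 13 force $\df{u,3w}=\df{1,3}$, and 55 forces a coefficient 27 or 54. So $L$ represents $58=4+27+27=4+54$. As $58\equiv10\Mod{48}$, the integer 10 is represented locally but not globally.
\end{proof}

\section{Regular diagonal $\z$-lattices with a given ternary section}

We say that $L=\df{a_1,\dots,a_k}$, with $k\ge4$, {\it fits} a row of Table \ref{tablemain} if its ternary section is $T$ and $N$ divides $a_4,\dots,a_k$.

\begin{table}[ht]
\caption{Ternary sections}\label{tablemain}
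\small
$\begin{array}{|lrrr|lrrr|lrrr|}
\hline
T&N&p&t&T&N&p&t&T&N&p&t\\
\hline
\multicolumn{12}{|c|}{\text{Part A}}\\
\hline
1,1,1&1&2&7&1,2,2&1&2&7&1,4,4&4&2&28\\
1,1,2&1&2&14&1,2,3&1&2&10&1,4,8&4&2&56\\
1,1,3&1&3&6&1,2,4&1&2&14&1,4,12&4&3&24\\
1,1,4&4&2&28&1,2,5&1&5&10&1,4,16&16&2&112\\
1,1,5&8&2&12&1,2,6&8&2&20&1,4,20^\dag&32&&48\\
1,1,8&8&2&56&1,2,8&8&2&28&1,8,8&8&2&28\\
1,1,16&16&2&112&1,2,16&16&2&56&1,8,16&8&2&56\\
1,3,4&4&3&15&1,2,32&32&2&112&1,8,24&32&2&80\\
1,5,8&8&5&40&1,16,16&16&2&112&1,8,32&32&2&112\\
3,4,4&4&3&15&1,16,32^\dag&16&&161&1,8,64&64&2&224\\
3,4,8^\dag&4&&23&&&&&&&&\\
\hline
\multicolumn{12}{|c|}{\text{Part B}}\\
\hline
1,3,3&3&3&18&3,8,12&12&3&36&3,4,36&36&3&135\\
1,3,6&3&2&30&3,8,24&24&2&60&1,6,9&9&3&27\\
1,3,12&12&3&45&3,16,48&48&3&99&1,9,12&36&3&54\\
1,12,12&12&3&45&1,1,6&9&3&27&1,12,36&36&3&216\\
1,12,24^\dag&12&&69&1,1,12&36&3&54&1,9,24&72&3&108\\
2,3,3&3&3&9&1,1,24&72&3&108&1,48,144&144&3&297\\
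2,3,6&3&2&15&1,4,24&36&3&108&2,3,9&9&2&26\\
3,3,4&12&3&18&1,16,48&144&3&297&1,5,5&5&2&15\\
3,4,12&12&3&72&1,3,9&9&3&54&1,5,10&5&5&50\\
3,3,8&24&3&36&1,3,36&36&3&135&1,5,40&40&5&200\\
\hline
\multicolumn{12}{|c|}{\text{Part C (these rows will yield no regular lattice)}}\\
\hline
1,3,18&9&2&10&2,6,9&9&2&5&8,9,24&72&2&20\\
1,6,18&9&2&13&1,24,72&72&2&52&&&&\\
\hline
\end{array}$
\end{table}

In an unmarked row, $p$ is the only prime at which $T$ is anisotropic. Hence the positive rational numbers not represented by the space $\q T$ are those in the square class
$$
C=-dT\,(\q_p^\times)^2 .
$$
The entry $t$ is the least element of $V(T,N)\cap C$. For a positive multiple $g$ of $N$, put
$$
t_g=p^{2s}t,\quad\text{where $s\ge0$ is least with }\ \ord_p(g)\le\ord_p(4t)+2s .
$$
In the four marked rows, put $t_g=t$. We first restate (F1).

\begin{lem}\label{lemternary}
In every unmarked row, $Q(T)=V(T,N)-C$.
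\end{lem}

\begin{proof}
Call $(T,N)$ {\it tight} if, for every prime $q$, each element of $Q(T_q)+N\z_q$ represented by the space $\q_qT$ is represented by $T_q$. Since $T$ is regular, it suffices to prove tightness. By the list in (F1), the pair $(\df{1,3,4},4)$ is tight, and the other ten lattices there are tight with any $N$.

Let $T'$ be a descent of $T=A\perp mB$ at $q$, with $m\mid N$. If $q=2$, assume also that $8\mid N$, or that $4\mid N$ and $T$ has a coefficient $\equiv4\Mod8$. We claim that $(T,N)$ is tight if $(T',N/m)$ is. This is clear at the other primes, and for elements of $m\z_q$. An element outside $m\z_q$ is congruent modulo $N$ to a value of $T_q$ in which some variable of $A$ is a unit. When $q=2$ we may assume that the congruence holds modulo 8, by changing if necessary the parity of the variable whose coefficient is $\equiv4\Mod8$. Hensel's lemma now proves the claim.

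Such steps lead from each unmarked row to one of the eleven lattices. For example,
$$
(\df{1,48,144},144)\to(\df{3,16,48},48)\to(\df{1,16,48},16)\to(\df{1,4,12},4)\to(\df{1,1,3},1).
$$
Since descents preserve isotropy, this also gives the column $p$.
\end{proof}

The next lemma is the main step. Call $a$ {\it exceptional} (for $T$ and $g$) if $T$ is $\df{1,2,5}$ or $\df{1,5,10}$ and $2a=t_g$.

\begin{lem}\label{lemmain}
Fix an unmarked row and a positive multiple $g$ of $N$.
\begin{enumerate}[\rm(i)]
\item The least element of $V(T,g)-Q(T)$ is $t_g$.
\item If $\gcd(a_4,\dots,a_k)=g$, then $Q(\gen(T\perp\df{a_4,\dots,a_k}))=V(T,g)$.
\item Let $a\le t_g$ be a positive multiple of $g$. If $a$ is not exceptional, then $T\perp\df a$ represents all of $V(T,g)$. If $a$ is exceptional, then it misses $3a\in V(T,g)$, and represents every element of $V(T,g)$ not of the form $25^i\cdot3a$.
\end{enumerate}
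\end{lem}

\begin{proof}
Write $\ord=\ord_p$, $\delta=\ord(4)$, $e=\ord(t_g)$ and $E=V(T,g)\cap C$. Since $Q(T)\subseteq V(T,g)\subseteq V(T,N)$, Lemma \ref{lemternary} gives $E=V(T,g)-Q(T)$. It also shows that $n\in V(T,N)\cap C$ lies in $E$ exactly when $n+g\z_p\not\subseteq C$, that is, when
\begin{equation}\label{eqorder}
\ord(g)\le\ord(n)+\delta .
\end{equation}
Being a value of $T$ modulo an integer prime to $p$ is unaffected by a factor $p^2$. For $n\in C$, being a value modulo a power of $p$ depends only on $\ord(n)$, and is preserved when $\ord(n)$ increases. Hence $V(T,N)\cap C$ consists of its elements of least order, among them $t$, multiplied by the powers of $p^2$. Together with \eqref{eqorder}, this proves (i) and shows that
$$
E=\bigcup_{i\ge0}p^{2i}E_0,\qquad E_0=\{n\in E:\ord(n)=e\}.
$$
So only $E_0$ need be considered. Note that $\ord(g)\ge e-1$, since otherwise $t_g/p^2$ would lie in $E$.

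Let $n\in E_0$, and let $a$ be a multiple of $g$ with $\ord(a)\le e+\delta$. We claim that
\begin{equation}\label{eqsubtract}
n-a\notin C\quad\text{or}\quad n-4a\notin C .
\end{equation}
If $\ord(a)=e-1$, then $\ord(n-a)$ has the wrong parity. If $\ord(a)>e$, then $p=2$ and $1-a/n\equiv3,5,7\Mod8$. Now let $\rho=a/n$ be a unit. For $p=2$ we have $1-4\rho\equiv5\Mod8$. For $p=3$, either $1-\rho\equiv2\Mod3$, or $1-\rho$ and $1-4\rho$ are multiples of 3 differing by $3\rho$, so that one of them has order 1. For $p=5$, one of $1-\rho$ and $1-4\rho$ is $\equiv\pm2\Mod5$. This proves \eqref{eqsubtract}. It also shows that $n-a$ is an element of $C$ of order $e$ only if $p=5$ and $\rho\equiv2\Mod5$. By \eqref{eqsubtract},
\begin{equation}\label{eqlarge}
T\perp\df a\ \text{ represents every $n\in E_0$ with $n\ge4a$}.
\end{equation}

For (ii), apply \eqref{eqlarge} to a coefficient $a=a_i$ with $\ord(a_i)=\ord(g)$. Each element of $E_0$ is congruent, to any given modulus, to arbitrarily large elements of $E_0$, so it is locally represented. The opposite inclusion is obvious.

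In (iii) we have $\ord(a)\le e+\delta$, since otherwise $t_g-a$ would be a smaller element of $E$. Suppose that $T\perp\df a$ misses $n\in E_0$. Then $n-a\in E$, and $n<4a\le p^2t_g$ by \eqref{eqlarge}. Hence $n-a\in E_0$. It follows that $p=5$, $\ord(a)=e$, $a\notin C$ and $n\equiv3a\Mod{5^{e+1}}$. For $\df{1,5,8}$ and $\df{1,5,40}$ we have $t_g=8\cdot5^e$ and $8\mid a$, which gives the contradiction $a=t_g\in C$. For $\df{1,2,5}$ and $\df{1,5,10}$ we have $t_g=2\cdot5^e$, so $a=5^e$ is exceptional and $n=3a$. Conversely, if $a$ is exceptional, then $2a,3a\in E$, so $3a$ is missed.
\end{proof}

The marked rows give eighteen quaternary lattices. For these we fix the first variable instead of the last.

\begin{lem}\label{lemdagger}
In a marked row, let $a$ be a multiple of $N$ with $a_3\le a\le t$. Then $T\perp\df a$ represents all of $V(T,N)$.
\end{lem}

\begin{proof}
The lattices are
$$
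\df{1,4,20,32},\quad\df{3,4,8,4m},\quad\df{1,12,24,12m},\quad\df{1,16,32,16m},
$$
with $2\le m\le5$ in the middle two and $2\le m\le10$ in the last. The even elements of $V(T,N)$ are multiples of 4. They are represented by Lemma \ref{lemmain}(iii), applied to the descents
$$
\df{1,1,5}\perp\df8,\quad\df{1,2,3}\perp\df m,\quad\df{1,3,6}\perp\df{3m},\quad\df{1,4,8}\perp\df{4m}
$$
with $g=8,1,3,4$, respectively. So let $n\in V(T,N)$ be odd, and let $x$ be the first variable.

\smallskip\noindent({\bf Case 1}) $T=\df{1,4,20}$ and $n=4h+1$.
Taking $x=1,3,5,7$, we need $\df{1,5,8}$ to represent one of $h,h-2,h-6,h-12$. One of the pairs $(h,h-12)$ and $(h-2,h-6)$ consists of integers $\equiv0,1\Mod4$, and its first member is nonnegative. If that member is missed, then by Lemma \ref{lemternary} it is a multiple of 5 and at least 40. The second member is then positive and prime to 5, so it is represented.

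\smallskip\noindent({\bf Case 2}) $T=\df{3,4,8}$ or $\df{1,12,24}$.
By (F1), the positive integers missed by $\df{1,2,m}$ are at least 7. No two of them differ by 2 or 6 if $m=2,5$, or by 4 or 12 if $m=3,4$. For $m=3,4$, only one of them is below 18. So for every $h\ge0$, the lattice $\df{1,2,m}$ represents one of $h,h-6,h-18$ and one of $h,h-2,h-4$. The first fact, with $x=1,3,5$, shows that $\df{3,4,8,4m}$ represents $4h+3$. Hence $\df{1,12,24,12m}$ represents $12h+9$. The second fact, with $x=1,5,7$, shows that it represents $12h+1$.

\smallskip\noindent({\bf Case 3}) $T=\df{1,16,32}$ and $n=16h+1$ or $16h+9$.
Letting $x$ run over the odd integers below 32, we need $\df{1,2,m}$ to represent $h-d$ for some $d$ in
$$
D_1=\{0,3,5,14,18,33,39,60\}\quad\text{or}\quad D_9=\{0,1,7,10,22,27,45,52\},
$$
respectively. Below 14, the lattice $\df{1,2}$ misses only $5,7,10,13$. So for $h<14$, the lattice $T$ itself represents $n$ unless $n=161$, and then it represents $161-16m$.

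Let $h\ge14$. Each of $D_1,D_9$ is a complete residue system modulo 8, and its first four elements form one modulo 4. For $m=2,3,4,6,8$, the lattice $\df{1,2,m}$ represents a whole residue class modulo 4 by Lemma \ref{lemternary}, and we are done. Among the first four numbers $h-d$, at most two are multiples of 5 and at most one is $\equiv7\Mod8$. This settles $m=5,10$, by (F1) and (F2).

Let $m=9$. Given a sum $x^2+y^2+z^2$, we may arrange that $3\mid x-y$, and then twice this sum is $(x+y)^2+2z^2+9\left(\frac{x-y}3\right)^2$. So $\df{1,2,9}$ represents all even integers $\ge0$ not of the form $4^i(16j+14)$. One of the first four $h-d$ is a multiple of 4. If it is missed, then $h\ge56$, and some $d\le52$ gives $h-d\equiv2$ or $4\Mod8$.

Let $m=7$. A positive integer $l\not\equiv2\Mod3$ prime to 7 is locally represented by $\df{1,2,7}$, so by (F3) it is represented by $\df{1,2,7}$ or equals $x^2+y^2+14z^2$. In the latter case we may arrange that $y\equiv z\Mod3$, and then
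$$
l=x^2+2\left(\frac{y-7z}3\right)^2+7\left(\frac{y+2z}3\right)^2 .
$$
It is thus enough to find $d$ for which $h-d$ is zero or such an $l$. In $D_1$, one of $d=0,3$ works if $h\not\equiv2\Mod3$, and one of $d=5,14$ works otherwise. In $D_9$, one of $d=1,7$ works if $3\nmid h$, and one of $d=0,27$ works if $3\mid h$ and $h\ne21$. Finally, $21-10=3^2+2$.
\end{proof}

\begin{prop}\label{propcriterion}
Suppose that $L$ fits a row of Table \ref{tablemain}, and let $g=\gcd(a_4,\dots,a_k)$. Then $L$ is regular if and only if $a_4\le t_g$ and, in case $a_4$ is exceptional, $k\ge5$ and $a_5\le3a_4$. If $L$ is regular, then $Q(L)=V(T,g)$.
\end{prop}

\begin{proof}
For an unmarked row, everything follows from Lemma \ref{lemmain} once we check that $3a_4$ is represented when $a_4$ is exceptional and $a_5\le3a_4$. If $a_5=a_4$, then $3a_4-a_4-a_5$ is an element of $V(T,g)$ below $t_g=2a_4$. Otherwise $3a_4-a_5$ is one. Such an element is represented by $T$.

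For a marked row, if $a_4\le t$, then Lemma \ref{lemdagger} gives
$$
V(T,N)\subseteq Q(L)\subseteq Q(\gen(L))\subseteq V(T,g)\subseteq V(T,N).
$$
Conversely, $\df{3,4,8}$, $\df{1,12,24}$, $\df{1,16,32}$ and $\df{1,4,20}$ represent $23$, $69$, $161$ and $77$, respectively, locally but not globally. These numbers bound $a_4$ if $L$ is regular. It remains to exclude $a_4=64$ for $T=\df{1,4,20}$. By Lemma \ref{lemmain}, $\df{1,1,5,16}$ locally represents 12. So $L$ would locally represent 48, which $T$ misses.
\end{proof}

\section{The first three coefficients of regular diagonal $\z$-lattices}

In this section $L=\df{a_1,\dots,a_k}$ is primitive and regular, $k\ge4$, and $S=Q(L)$. We show that $L$ fits a row of Table \ref{tablemain}. We constantly use the fact that an element of $S$ missed by $\df{a_1,\dots,a_i}$ is at least $a_{i+1}$.

Call $L$ {\it dyadic} if it is $p$-universal for every odd $p$. For positive integers, write $n\sim n'$ if $n/n'\in(\z_2^\times)^2$, that is, if $n\equiv n'$ modulo $2^{\ord_2(n)+3}$. For a dyadic $L$, the set $S$ is closed under $\sim$.

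\begin{prop}\label{propdyadic}
If $L$ is dyadic, then it fits a row of Part A.
\end{prop}

\begin{proof}
We use induction on $dL$. In the first two cases, $a$ ranges over $a_3,\dots,a_k$.

\smallskip\noindent({\bf Case 1}) $(a_1,a_2)=(1,1)$.
We may assume that $a_3\ge4$. Then $3\notin S$. Since $\df{1,1}$ takes the values $0,1,2,4,5$, every $a$ is $\equiv0,4,5\Mod8$. If some $a\equiv5\Mod8$, then $\df{1,1,a}$ takes all residues modulo 8 except 3. So the other coefficients are multiples of 8, and $7\in S$ gives $a=5$.

Otherwise $4\mid a$ for all $a$, and $21\sim5$ gives $a_3\le21$. If $a_3>4$, then $6\notin S$, and the values $a+2,a+10$ show that $8\mid a$. If $a_3>8$, then $12\notin S$, and the values $a+4,a+20$ show that $16\mid a$.

\smallskip\noindent({\bf Case 2}) $(a_1,a_2)=(1,2)$.
We may assume that $a_3\ge6$. Then $5\notin S$, so every $a$ is $\equiv0,6\Mod8$. If some $a\equiv6\Mod8$, then $\df{1,2,a}$ takes all residues modulo 8 except 5. So the other coefficients are multiples of 8, and $7\in S$ gives $a=6$.

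Otherwise $8\mid a$ for all $a$, and $35\sim3$ gives $a_3\le35$. If $a_3>8$, then $10\notin S$, and the value $a+2$ shows that $16\mid a$. If $a_3>16$, then $20\notin S$, and the value $a+4$ shows that $32\mid a$.

\smallskip
From now on we may assume that $\{1,2\}\not\subseteq S$. Let $u$ be the least odd coefficient. It is the least odd element of $S$, so $u\le7$.

\smallskip\noindent({\bf Case 3}) There is a second odd coefficient $v$.
Then $u+4\sim u+4v$, so $S$ contains all positive integers $\equiv u\Mod4$, and $u\in\{1,3\}$. If $2\notin S$, then
\begin{equation}\label{eqtwo}
\text{no sum of coefficients which includes an odd one is}\equiv2\Mod8 .
\end{equation}
Indeed, multiplying the odd summand by 9 if necessary would give a value $\sim2$.

Suppose that $u=3$, so that no value is $\equiv1\Mod8$. The values $v,v+12$ show that every odd coefficient is $\equiv3\Mod4$. The values $3+a,3+4v+a$ show that every even coefficient $a$ is a multiple of 4. Hence $2\notin S$. As $7\in S$, there is a coefficient 7 or 4. Then one of $3+7$, $3+v$, $3+v+4$ contradicts \eqref{eqtwo}.

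Thus $u=1$ and $2\notin S$. As $5\in S$, there is a coefficient 4 or 5. If 4 is a coefficient, then \eqref{eqtwo} gives $v\equiv3\Mod4$. So $3\in S$, and 3 is a coefficient. Since $\df{1,3,4}$ takes every residue modulo 16 which is not $\equiv2\Mod4$, and $2\notin S$, all other coefficients are multiples of 4.

If 5 is a coefficient, then 3 is not, because $1+5+12\sim2$. Hence $3\notin S$. As $\df{1,5}$ takes the values $0,1,4,5,6$, every other coefficient is $\equiv0,1,4\Mod8$, and hence is a multiple of 8 by \eqref{eqtwo}. Finally, $13\sim5$ gives $a_3=8$.

\smallskip\noindent({\bf Case 4}) $u$ is the only odd coefficient.
Suppose that $L=\df u\perp2B$ where $B$ has an odd coefficient. The descent $\df{2u}\perp B$ fits a row of Part A by induction. Every row of Part A which allows a coefficient $\equiv2\Mod4$ represents $1,2,3$. If $u=1$, then $B$ represents 1, so $2\in S$. If $u>1$, then $B$ represents $1,2,3$, so $1\in S$. Both conclusions are false.

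Hence $L=\df u\perp4B$, and $M=\df u\perp B$ fits a row of Part A. Let $b\le c$ be the two least coefficients of $B$. If $u>1$, then $u+8\in S$ shows that $B$ represents 2. No row of Part A begins with 2, so $b=1$ and $c\le2$. Then $u+4\in S$ forces $u=3$, and $L$ fits the row $\df{3,4,4}$ or $\df{3,4,8}$.

If $u=1$, then $M$ and $L$ have ternary sections $\df{1,b,c}$ and $\df{1,4b,4c}$, and $17\in S$ gives $b\le4$. If $b>1$, then $5\notin S$, so all coefficients of $B$ are even. According as $b=1,2,4$, the element $21,65,33$ of $S$ gives $c\le5,16,8$. The rows for $M$ which satisfy these conditions give exactly the rows of Part A beginning with $(1,4)$, $(1,8)$ and $(1,16)$, with the stated $N$.
\end{proof}

Let $M$ be a primitive regular dyadic lattice of rank $\ge4$. By Propositions \ref{propdyadic} and \ref{propcriterion}, $Q(M)=V(T,g)$. Modulo the odd part of $g$, the lattice $T$ takes every residue, because $M$ does. Therefore:
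\begin{equation}\label{eqperiod}
\parbox{0.82\textwidth}{if $2^e$ exactly divides a coefficient of $M$ after the third, then whether $n\ge0$ lies in $Q(M)$ depends only on $n$ modulo $2^e$.}
\end{equation}

\begin{table}[ht]
\caption{Lattices $\df w\perp pB$ of type I}\label{tabletype}
\small
\setlength{\arraycolsep}{4pt}
$\begin{array}{|c|ccccc|cc|cc|ccc|c||ccc|}
\hline
p&\multicolumn{13}{c||}{3}&\multicolumn{3}{c|}{5}\\
\hline
w&1&1&1&1&1&2&2&4&4&8&8&8&16&1&1&1\\
b&1&1&1&4&4&1&1&1&1&1&1&1&1&1&1&1\\
c&1&2&4&4&8&1&2&1&4&1&4&8&16&1&2&8\\
\nu&1&1&4&4&4&1&1&4&4&8&4&8&16&1&1&8\\
\hline
\end{array}$
\end{table}

\begin{prop}\label{propodd}
Suppose that there is exactly one odd prime $p$ for which $L$ is not $p$-universal. Then $L$ fits a row of Table \ref{tablemain}. Moreover, if $L=\df w\perp pB$ is of type {\rm I} and $b\le c$ are the two least coefficients of $B$, then $(p,w,b,c)$ is a column of Table \ref{tabletype} and $\nu$ divides the other coefficients of $B$.
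\end{prop}

\begin{proof}
A lattice of type II or III descends to one of type I. A lattice of type I descends to one which is dyadic or of type II. We use induction on the number of descents at $p$ needed to reach a dyadic lattice. For type I, the second assertion implies the first, the row having entries $w,pb,pc$ and $N=p\nu$.

\smallskip\noindent({\bf Case 1}) $L$ is of type I and its descent $M=\df{pw}\perp B$ is dyadic.
Since $L$ is regular,
\begin{equation}\label{eqlift}
n\in Q(L_p)\ \text{ and }\ pn\in Q(M)\quad\text{imply}\quad n\in S .
\end{equation}
Every element of $S$ prime to $p$ is at least $w$. We claim that $w$ is a power of 2. If $pw$ is one of the first three coefficients of $M$, this is visible in Part A. Otherwise let $2^e$ exactly divide $w$. By \eqref{eqperiod}, $M$ represents $2^ep$ and $2^{e+1}p$. Since 2 is a nonresidue modulo $p$, one of $2^e,2^{e+1}$ lies in $S$ by \eqref{eqlift}. So $w\le2^{e+1}$, which proves the claim.

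Let $p=3$. Since $L_2$ represents an odd class modulo 8, $S$ contains an integer below 24 which is $\equiv w\Mod3$. So $w\le16$. By \eqref{eqlift}, $3w$ is the least element of $Q(M)$ in its class modulo 9. We now read off from Part A the rows which allow a coefficient $3w$ with this property.
\begin{itemize}
\item If $w=1$, the row begins with $(1,1)$, $(1,2)$, $(1,3)$ or $(3,4)$.
\item If $w=2$, it begins with $(1,1)$ or $(1,2)$.
\item If $w=4$, then $3\notin Q(M)$, and the row is $\df{1,1,4}$ or begins with $(1,4)$.
\item If $w=8$, then $M$ misses $6$ and $15\sim7$, and the row is $\df{1,1,8}$ or begins with $(1,4)$ or $(1,8)$.
\item If $w=16$, then $M$ misses $3$, $12$ and $21\sim5$, and the row begins with $(1,16)$.
\end{itemize}
Removing the coefficient $3w$ gives the thirteen columns with $p=3$.

Let $p=5$. Every element of $S$ which is $\equiv-w\Mod5$ is at least $4w$, and there is one below 40. So $w\le8$. If $w=2$ or $8$, then \eqref{eqperiod} gives $15\in Q(M)$ or $60\in Q(M)$, respectively, since $M$ represents an odd integer and 4. If $w=4$, then $M$ represents two odd integers differing by 20, and hence 5 or 55. By \eqref{eqlift}, these put $3$, $12$, and 1 or 11, respectively, into $S$, against the bound $4w$. So $w=1$, and the row of $M$ begins with $(1,1)$ or $(1,2)$, or is $\df{1,5,8}$. This gives the three columns with $p=5$.

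\smallskip
If $L$ is of type II or III, then its descent is $\df w\perp pB$, where $B=\df{u,v}\perp K$ or $B=\df u\perp K$. By induction this belongs to a column of Table \ref{tabletype}. Since $L$ and $\df{pw}\perp B$ are isometric over $\z_q$ for $q\ne p$, we have
\begin{equation}\label{eqlift2}
Q(B)\cap Q(L_p)\subseteq S .
\end{equation}

\noindent({\bf Case 2}) $L$ is of type II.
Here $L_p$ represents all units, so $b\in S$, and hence $u=b$ and $v\ge c$.

Let $p=3$, so that $u\equiv v\Mod3$. One of $c,b+c$ is $\equiv-u\Mod3$. It lies in $S$ by \eqref{eqlift2}, so it is at least $u+v$. Hence $v=c\equiv b\Mod3$, and $\nu$ divides the coefficients of $K$. For each of the nine columns with $b\equiv c\Mod3$, Table \ref{tablemain} has a row with entries $b,c,3w$ and $N\mid9\nu$.

Let $p=5$, so that $u=w=1$ and $v\equiv\pm2\Mod5$. If $c\le2$, then $2\in S$ and $v=2$. If $c=8$, then $8\in S$ and $v=8$, and 8 divides the coefficients of $K$. So $L$ fits the row $\df{1,2,5}$ or $\df{1,5,8}$.

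\smallskip\noindent({\bf Case 3}) $L$ is of type I and its descent is of type II.
Then $B=\df{u,v}\perp p^2K$ with $u,v,w,K$ as found in Case 2. So $L$ belongs to the column $(p,w,u,v)$.

\smallskip\noindent({\bf Case 4}) $L$ is of type III.
By \eqref{eqlift2}, $u$ is the least element of $Q(B)$ in its class modulo 3. If $u\equiv b\Mod3$, then $u=b$, and the ternary section of $L$ has entries $b,3w,9c$. Otherwise it has entries $u,3w,9b$, and either $u=c\not\equiv b\Mod 3$, or $c\equiv b\Mod3$ and $u$ is a multiple of $\nu$ with $c<u\le b+c$. By Table \ref{tabletype}, the section is then $\df{2,3,9}$, $\df{2,6,9}$, $\df{3,8,36}$ or $\df{8,9,24}$. In all cases the other coefficients are multiples of $9\nu$.

All these sections appear in Table \ref{tablemain} with $N=9\nu$, except $\df{1,24,36}$, $\df{3,8,36}$ and $\df{3,4,72}$. These three represent $37,47,7$, respectively. So they locally represent $13,23,55$, which are congruent to those values modulo 24. But they miss these numbers, which are less than $a_3$. Hence they do not occur.
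\end{proof}

\begin{lem}\label{lemboth}
$L$ is $3$-universal or $5$-universal.
\end{lem}

\begin{proof}
Suppose not. After a descent at 5, if necessary, $L$ is of type I at 5. After some descents at 3, we may assume that $L$ is not 3-universal but its descent $L'$ at 3 is. By Lemma \ref{lemtypes} and Table \ref{tabletype}, $L'$ has coefficients 1 and 5. So $L$ has coefficients 3 and 15, and $L_2$ represents $7\sim15$ and $2\sim18$. Now $L_5$ represents both 2 and 7, and $L_3$ represents at least one of them. Hence 2 or 7 lies in $S$. But 3 is the only coefficient prime to 5, so every element of $S$ which is $\equiv2\Mod5$ is at least 12.
\end{proof}

\section{The classification of minimal regular diagonal $\z$-lattices}

By Lemmas \ref{lemtypes} and \ref{lemboth}, every primitive regular lattice of rank $\ge4$ is covered by Proposition \ref{propdyadic} or \ref{propodd}. With Proposition \ref{propcriterion}, this proves the following.

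\begin{thm}\label{thmall}
Let $L=\df{a_1,\dots,a_k}$ be primitive, with $k\ge4$ and $a_1\le\dots\le a_k$, and put $g=\gcd(a_4,\dots,a_k)$. Then $L$ is regular if and only if it fits a row of Table \ref{tablemain}, $a_4\le t_g$, and, in case $a_4$ is exceptional, $k\ge5$ and $a_5\le3a_4$.
\end{thm}

For an unmarked row, let $N'$ be the integer obtained from $N$ by replacing its $p$-part with $p^{\ord_p(4t)-1}$.

\begin{thm}[{Kim \cite[Theorem 4.3]{K}}]\label{thmmin}
A primitive lattice $L=\df{a_1,\dots,a_k}$ with $k\ge4$ and $a_1\le\dots\le a_k$ is minimal regular if and only if one of the following holds.
\begin{enumerate}[\rm(i)]
\item $k=4$, the ternary section appears in Part A or B of Table \ref{tablemain}, and either
$$
N\mid a_4\ \text{ and }\ a_4\le t,
$$
or the row is unmarked and
$$
a_4=p^{2s}b\ \text{ with }\ s\ge1,\ N'\mid b\ \text{ and }\ b\le t .
$$
The lattices $\df{1,2,5,5^{2r-1}}$ and $\df{1,5,10,5^{2r}}$, $r\ge1$, are excluded.
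\item $L=\df{1,2,5,5^{2r-1},5^{2r-2}j}$ or $L=\df{1,5,10,5^{2r},5^{2r-1}j}$, where $r\ge1$ and $j\in\{5,11,12,13,14,15\}$.
\end{enumerate}
\end{thm}

Written out row by row, (i) is Table 4 of \cite{K}, where the exponent $2s$ in the row $\df{1,12,36}$ is to be read as $2r$. Part (ii) is Table 6 of \cite{K}.

\begin{proof}
Let $k=4$, so that $g=a_4$. By the definition of $t_g$, the conditions $N\mid a_4$ and $a_4\le t_{a_4}$ amount to the two alternatives in (i). The excluded lattices are those with $a_4$ exceptional. Part C contributes nothing, since $t<a_3$ and $t<N'$ there. So (i) lists the regular quaternary lattices. They are all minimal, because a ternary lattice misses a whole $q$-adic square class for some prime $q$, while a positive-definite quaternary space represents every positive rational number.

Let $L$ be regular with $k\ge5$, so that $Q(L)=V(T,g)$. If $a_4$ is not exceptional, then $T\perp\df{a_4}$ represents all of $V(T,g)$ by Lemmas \ref{lemmain} and \ref{lemdagger}, and $L$ is not minimal.

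By the definition of $t_g$, the coefficient $a_4$ is exceptional exactly when $a_4=5^e$ and $g\in\{5^{e-1},5^e\}$, where $e=2r-1$ for $T=\df{1,2,5}$ and $e=2r$ for $T=\df{1,5,10}$. By Theorem \ref{thmall}, regularity then means that $a_5=5^{e-1}j$ with $5\le j\le15$. The proof of Proposition \ref{propcriterion} shows that $T\perp\df{a_4,a_5}$ represents all of $V(T,g)$, so minimality requires $k=5$. If $6\le j\le10$, then $T\perp\df{a_5}$ represents all of $V(T,g)$ by Lemma \ref{lemmain}(iii), and $L$ is not minimal.

For the remaining $j$, deleting $a_5$ loses the value $3a_4$. Deleting $a_4$ loses $2a_4$ if $j\ge11$, and is the same as deleting $a_5$ if $j=5$. Deleting $a_i$ with $i\le3$ loses the value $a_i$, unless $a_i=a_4$, which is a case just treated. Hence $L$ is minimal.
\end{proof}

\begin{exam}
For $T=\df{1,3,4}$ we have $N=N'=4$, $p=3$ and $t=15$. The regular quaternary lattices with this section therefore have $a_4=9^sb$ with $s\ge0$ and $b\in\{4,8,12\}$. The lattice $\df{1,3,4,108,144}$ has $g=36$ and $t_g=135$, so it is regular. The lattice $\df{1,3,4,108,120}$ has $g=12$ and $t_g=15$, so it represents 15 locally but not globally.
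\end{exam}

\end{document}
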